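\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}
\Crefformat{equation}{#2(#1)#3}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\e}{\mathrm e}
\newcommand{\F}{\mathbb F}
\title{The Leading Constant in Erd\H{o}s's Weighted Ramsey Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We study the largest weight $f(n)$ of a monochromatic clique that is guaranteed in every two-coloring of the pairs of $\{2,\ldots,n\}$, where $v$ has weight $1/\log v$.
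Conlon, Fox, and Sudakov proved that $f(n)$ has order $\log\log\log n$ and conjectured that its leading constant is $c_0^{-2}$, where $c_0$ is the diagonal Ramsey exponent.
If Ramsey exponents exist at every clique-size ratio, we show that the constant exists and equals $M^{-2}$, where $M$ is the limit superior of $\log R(k,\ell)/\sqrt{k\ell}$.
Their conjecture is then equivalent to $M=c_0$.
With no hypothesis, the ratio $f(n)/\log\log\log n$ eventually lies in $[0.268,\,3.376]$, improving the earlier constants $1/4$ and $4$.
We also obtain corresponding bounds for iterated logarithmic weights.
\end{abstract}

\section{Introduction}
Write $R(k,\ell)$ for the smallest order of a complete graph in which each red--blue coloring has a red clique of order $k$ or a blue clique of order $\ell$.
Throughout, logarithms have base two.
The bounds of Erd\H{o}s and Szekeres~\cite{ES} and of Erd\H{o}s~\cite{Erdos47} place $\log R(k,k)/k$ between $1/2$ and $2$ for $k\ge3$.
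It is not known whether this ratio converges; when it does, we denote its limit by $c_0$.

Erd\H{o}s~\cite{Erdos81} asked for a version of Ramsey's theorem that takes the positions of the vertices into account.
Give each integer $v\ge2$ weight $1/\log v$, and let $f(n)$ be the minimum, over red--blue colorings of the pairs of $\{2,\ldots,n\}$, of the largest total weight of a monochromatic clique.
The usual Ramsey bound only shows that $f(n)$ is bounded away from zero.
R\"odl~\cite{Rodl} proved Erd\H{o}s's conjecture that $f(n)\to\infty$ and gave a product coloring showing that $f(n)=O(\log\log\log n)$.

Conlon, Fox, and Sudakov~\cite{CFS} proved a lower bound of the same order, using dependent random choice and a weighted form of the Erd\H{o}s--Szekeres argument.
They observed that their proof gives the leading constant $1/4$.
They also refined R\"odl's coloring to give the constant $c_0^{-2}$, or $4$ with the known lower bound on $R(k,k)$.
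Assuming that $c_0$ exists, they conjectured~\cite[Conjecture~5.1]{CFS} that this coloring is asymptotically optimal:
\begin{equation}\label{eq:conjecture}
 f(n)=(c_0^{-2}+o(1))\log\log\log n.
\end{equation}
Their lower bound matches~\Cref{eq:conjecture} only if $c_0=2$, a possibility ruled out by Campos, Griffiths, Morris, and Sahasrabudhe~\cite{CGMS}.

We identify the constant in terms of Ramsey numbers at all clique-size ratios.
Put
\begin{equation}\label{eq:rates}
 M=\limsup_{\ell\to\infty}\ \max_{1\le k\le\ell}\frac{\log R(k,\ell)}{\sqrt{k\ell}},
 \qquad
 m=\sup_{\lambda\ge1}\ \liminf_{k\to\infty}\frac{\log R(k,\lceil\lambda k\rceil)}{k\sqrt\lambda}.
\end{equation}
Then $1/2\le m\le M\le2$.
We say that \emph{Ramsey exponents exist} if $\log R(k,\lceil\lambda k\rceil)/k$ converges for every fixed $\lambda\ge1$.
This is the off-diagonal form of the assumption in~\Cref{eq:conjecture}.

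The quantity $M$ comes from another problem of Erd\H{o}s.
Araujo, Filipe, and Miyazaki~\cite{AFM} showed that the largest ratio of chromatic number to clique number among $n$-vertex graphs, divided by $n/(\log n)^2$, has limit superior $M^2$.
Using the off-diagonal estimates of Gupta, Ndiaye, Norin, and Wei~\cite{GNNW}, they proved that
\begin{equation}\label{eq:AFM}
 M^2<3.72.
\end{equation}

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\begin{equation}\label{eq:main}
 M^{-2}-o(1)\le\frac{f(n)}{\log\log\log n}\le m^{-2}+o(1).
\end{equation}
Here $M^{-2}>0.268$ and $m^{-2}\le27/8$.
If Ramsey exponents exist, then $m=M$, and hence
\begin{equation}\label{eq:exact}
 f(n)=(M^{-2}+o(1))\log\log\log n.
\end{equation}
\end{theorem}

Thus, if Ramsey exponents exist, the two problems of Erd\H{o}s have reciprocal leading constants.
The theorem does not decide~\Cref{eq:conjecture}.
It reduces that conjecture to the equality $M=c_0$, which remains open, and it shows that the conjecture is false if $c_0\le0.544$.
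In particular,~\Cref{eq:conjecture} would imply an exponential improvement of Erd\H{o}s's lower bound on $R(k,k)$.
\Cref{cor:conjecture} gives the precise statements.
Stronger Ramsey upper bounds have appeared since~\cite{GNNW}; see~\cite{CFW,KL}.
Any resulting improvement of~\Cref{eq:AFM} carries over to~\Cref{eq:main}, but we have not optimized the numerical value.

Our proof also applies to the iterated weights considered in~\cite{CFS}.
Define
\[
 w_0(v)=1,\qquad w_s(v)=\frac{w_{s-1}(\log\log v)}{\log v},\qquad
 L_0(n)=\log n,\qquad L_s(n)=L_{s-1}(\log\log n).
\]
Fix an integer $a_s$ such that $w_s$ is defined, positive, and nonincreasing on $[a_s,\infty)$, taking $a_0=1$ and $a_1=2$.
Let $f_s(n)$ be defined like $f(n)$, with weight $w_s$ on the integers in $[a_s,n]$, so that $f_1=f$.
Conlon, Fox, and Sudakov showed that $f_s(n)=\Theta(L_s(n))$ for each fixed $s$.
Write $c_-=\liminf_k\log R(k,k)/k$.

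\begin{theorem}\label{thm:iterated}
For every fixed $s\ge1$,
\[
 M^{-(s+1)}\le\liminf_{n\to\infty}\frac{f_s(n)}{L_s(n)}
 \le\limsup_{n\to\infty}\frac{f_s(n)}{L_s(n)}\le
 \begin{cases}
  m^{-(s+1)},&s\text{ odd},\\
  c_-^{-1}m^{-s},&s\text{ even}.
 \end{cases}
\]
If Ramsey exponents exist, the bounds coincide for every odd $s$.
\end{theorem}

\subsection{Proof Outline}
The constant $M$ controls the product of the two clique numbers: on $N$ vertices, this product is at least $(M^{-2}-o(1))(\log N)^2$ (\Cref{lem:product}).
We use this inequality once inside each of many blocks of integers and once between the blocks.

Following~\cite{CFS}, we choose blocks of rapidly increasing size and pass through them in order.
In each block we select a largest red clique and a largest blue clique from a subset supplied by dependent random choice.
Every later block retains a large set joined to both cliques in a single color.
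The selected cliques therefore define a coloring of pairs of blocks (\Cref{prop:reduced}).

A block now has a red weight and a blue weight, whose product is at least about $M^{-2}$.
We group the blocks by their red weights, as in the weighted Ramsey theorem of Fox, Grinshpun, and Pach~\cite{FGP}.
Within one group, the product inequality applies again.
This gives a red clique and a blue clique whose weights have product at least about $M^{-4}(\log\log\log n)^2$.
Neither application uses a particular proof of a Ramsey bound, so nothing is lost in the leading constant.
Repeating the reduction treats the iterated weights (\Cref{prop:lower}).

For the upper bound, we use R\"odl's product coloring with unbalanced factors.
The coloring inside the blocks has small red cliques and larger blue cliques, and the coloring between blocks has the opposite imbalance.
Both colors then have weight at most about $m^{-2}\log\log\log n$.
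The numerical estimate for $m$ comes from a coloring of Brada\v{c}~\cite{Bradac}, which we verify in \Cref{sec:algebraic}.

\section{Products of Clique Numbers}\label{sec:products}
We first turn the definition of $M$ into an inequality valid for every large coloring.
A single vertex counts as a clique of both colors.

Let
\[
 \psi(z)=\sqrt z\,\log(2\e/z)\qquad(0<z\le1).
\]
This function increases on $(0,2/\e]$ and tends to zero at zero.
Fix $z_0\in(0,2/\e)$ with $\psi(z_0)\le1/2$.
For $1\le k\le\ell$, the Erd\H{o}s--Szekeres bound gives
\begin{equation}\label{eq:binomial}
 \log R(k+1,\ell+1)\le\log\binom{k+\ell}{k}
 \le k\log\frac{2\e\ell}{k}=\sqrt{k\ell}\,\psi(k/\ell).
\end{equation}

The next lemma is essentially contained in~\cite{AFM}.

\begin{lemma}[Product Bound]\label{lem:product}
Fix $A>M$.
For all sufficiently large $N$, every red--blue coloring of $K_N$ has a red clique $S$ and a blue clique $T$ with
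\[
 |S|\,|T|\ge\left(\frac{\log N}{A}\right)^2.
\]
\end{lemma}
\begin{proof}
Take a largest clique of each color, and call their orders $k\le\ell$.
Then $N<R(k+1,\ell+1)\le4^\ell$, so $\ell$ tends to infinity with $N$.
If $k\le z_0\ell$, then~\Cref{eq:binomial} gives $\log N\le\sqrt{k\ell}/2\le A\sqrt{k\ell}$.

Otherwise $k$ also tends to infinity.
Choose $M<A'<A$.
For large $N$, the definition of $M$ gives
\[
 \log N\le A'\sqrt{(k+1)(\ell+1)}\le A\sqrt{k\ell}.\qedhere
\]
\end{proof}

The same separation of extreme ratios compares the two quantities in~\Cref{eq:rates}.

\begin{lemma}[Equality of the Rates]\label{lem:rates}
If Ramsey exponents exist, then $m=M$.
\end{lemma}
\begin{proof}
We must show that $M\le m$.
By~\Cref{eq:binomial}, pairs with $k\le z_0\ell$ satisfy $\log R(k,\ell)\le\sqrt{k\ell}/2\le m\sqrt{k\ell}$.

Fix $\varepsilon>0$ and suppose $z_0\ell<k\le\ell$.
Let $\lambda$ be the least nonnegative integer power of $1+\varepsilon$ that is at least $\ell/k$.
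Only finitely many values of $\lambda$ occur, and each has a limiting exponent at most $m\sqrt\lambda$.
Hence, uniformly for large $\ell$,
\[
 \log R(k,\ell)\le\log R(k,\lceil\lambda k\rceil)
 \le(m+\varepsilon)k\sqrt\lambda
 \le(m+\varepsilon)\sqrt{1+\varepsilon}\,\sqrt{k\ell}.
\]
Let $\varepsilon$ tend to zero.
\end{proof}

\section{Reduction to a Coloring of Blocks}\label{sec:blocks}
We now select cliques in a sequence of disjoint sets so that only one color appears between any two selections.
The procedure is that of~\cite{CFS}, except that both cliques are kept at their full size.

\subsection{Common Neighborhoods in Later Sets}
We use the following form of dependent random choice~\cite{FS}.
All sets lie in one red--blue colored complete graph.

\begin{lemma}[Simultaneous Common Neighborhoods]\label{lem:drc}
Let $W,Z_1,\ldots,Z_d$ be disjoint nonempty sets, where $d\ge0$ and $|W|\le2^x$.
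For positive integers $h,q$, there are colors $\chi_1,\ldots,\chi_d$ and a set $W'\subseteq W$ with
\[
 |W'|\ge2^{-d(h+1)}|W|-d
\]
such that every nonempty $Q\subseteq W'$ with $|Q|\le q$ has at least $2^{-qx/h}|Z_j|$ common neighbors of color $\chi_j$ in $Z_j$, for each $j$.
\end{lemma}
\begin{proof}
For each $v\in W$ and each $j$, record a color used on at least half of the edges from $v$ to $Z_j$.
Some set $W_0$ of at least $2^{-d}|W|$ vertices has a common record $(\chi_1,\ldots,\chi_d)$.

Independently sample $h$ uniform vertices from each $Z_j$, allowing repetitions.
Let $W_1$ consist of the vertices of $W_0$ joined in color $\chi_j$ to all samples from $Z_j$, for every $j$.
Then $\mathbb E|W_1|\ge2^{-dh}|W_0|$.

Call a pair $(Q,j)$ \emph{bad} if $Q\subseteq W_0$, $1\le|Q|\le q$, and $Q$ has fewer than $2^{-qx/h}|Z_j|$ common neighbors of color $\chi_j$ in $Z_j$.
For a bad pair, the probability that $Q\subseteq W_1$ is less than $2^{-qx}$.
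There are at most $|W|^q\le2^{qx}$ choices of $Q$, so the expected number of bad pairs with $Q\subseteq W_1$ is at most $d$.
Choose an outcome for which $|W_1|$ minus this number is at least its expectation.
Deleting one vertex from the set in each such pair gives $W'$.
\end{proof}

\subsection{The Reduced Coloring}
The loss in a later set is governed by the logarithm of the size of the current set.
When these logarithms grow quickly enough, the total loss is negligible.

\begin{proposition}[Reduced Coloring]\label{prop:reduced}
Fix $A>M$ and $0<\varepsilon<1/10$, and let $U$ be sufficiently large.
Suppose $d\le U$, $x_1\ge U^3$, and $x_{i+1}\ge U^3x_i$ for $i<d$.
Let $V_1,\ldots,V_d$ be disjoint sets with
\[
 2^{(1-2\varepsilon)x_i}\le|V_i|\le2^{x_i},
\]
and suppose that every monochromatic clique in $V_i$ has at most $Ux_i$ vertices.
Then there are red cliques $S_i\subseteq V_i$, blue cliques $T_i\subseteq V_i$, and colors $\chi_{ij}$ for $i<j$ such that
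\begin{equation}\label{eq:block-product}
 |S_i|\,|T_i|\ge\left(\frac{(1-5\varepsilon)x_i}{A}\right)^2
\end{equation}
and every edge between $S_i\cup T_i$ and $S_j\cup T_j$ has color $\chi_{ij}$.
\end{proposition}
\begin{proof}
Put
\[
 q_i=\lceil2Ux_i\rceil\le3Ux_i,\qquad
 h_i=\left\lfloor\frac{\varepsilon x_i}{2U}\right\rfloor\ge\frac{\varepsilon x_i}{4U}.
\]
For large $U$, we have $U(h_i+1)\le\varepsilon x_i$ and
\begin{equation}\label{eq:total-loss}
 \sum_{i<j}\frac{q_ix_i}{h_i}
 \le\frac{12U^2}{\varepsilon}\sum_{i<j}x_i
 \le\frac{24x_j}{\varepsilon U}\le\varepsilon x_j.
\end{equation}

Start with $Z_j=V_j$ for every $j$, and process $i=1,\ldots,d$ in order.
Step $i$ will replace each $Z_j$ with $j>i$ by a subset of relative size at least $2^{-q_ix_i/h_i}$.
By~\Cref{eq:total-loss}, at the start of step $i$ we therefore have $|Z_i|\ge2^{(1-3\varepsilon)x_i}$, and all later sets are nonempty.

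Apply \Cref{lem:drc} to $W=Z_i$ and the later sets, with parameters $x_i,h_i,q_i$.
It gives colors $\chi_{ij}$ and a set $W'\subseteq Z_i$ of size
\[
 |W'|\ge2^{(1-4\varepsilon)x_i}-U\ge2^{(1-5\varepsilon)x_i}.
\]
By \Cref{lem:product}, the set $W'$ contains a red clique $S_i$ and a blue clique $T_i$ satisfying~\Cref{eq:block-product}.
Their union has at most $2Ux_i\le q_i$ vertices.
For each $j>i$, replace $Z_j$ by the common neighborhood of $S_i\cup T_i$ in color $\chi_{ij}$ inside $Z_j$.
This has the required relative size.
The cliques chosen at step $j$ lie in this neighborhood, which proves the last assertion.
\end{proof}

\section{The Lower Bound}\label{sec:lower}
After the reduction, a block may contribute different weights to red and blue cliques.
We allow this in the induction by giving each vertex two multipliers and assuming only a lower bound on their product.

Throughout this section, fix $A>M$ and $0<\varepsilon<1/10$, and put
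\[
 \eta=\frac{1-6\varepsilon}{A}<2.
\]
The upper endpoint $n$ may be any large real number.

\begin{definition}[Thick Set]\label{def:thick}
A set $V$ of integers in $[a_s,n]$ is \emph{thick in $[a_s,n]$} if
\[
 |V\cap(2^{x-1},2^x]|\ge2^{(1-\varepsilon)x}
\]
for every integer $x$ with $(\log\log n)^3\le x\le\log n$.
\end{definition}

\begin{proposition}[Weighted Clique Bound]\label{prop:lower}
Fix $s\ge0$, and let $n$ be sufficiently large in terms of $s,A,\varepsilon$.
Let $V$ be thick in $[a_s,n]$, and give each $v\in V$ positive numbers $\rho_v,\beta_v$ with $\rho_v\beta_v\ge1$.
Every red--blue coloring of the pairs of $V$ has a red clique $S$ or a blue clique $T$ with, respectively,
\[
 \sum_{v\in S}\rho_vw_s(v)\ge\eta^{s+1}L_s(n)
 \qquad\text{or}\qquad
 \sum_{v\in T}\beta_vw_s(v)\ge\eta^{s+1}L_s(n).
\]
\end{proposition}
\begin{proof}
We induct on $s$.
Put $U=\log\log n$ and $H=\eta^{s+1}L_s(n)$, and suppose that neither clique exists.
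The \emph{weight} of a red or blue clique now means the corresponding sum in the statement.

\emph{Make the multipliers nearly constant in each block.}
If $s=0$, consider only $x=\lfloor\log n\rfloor$.
If $s\ge1$, consider any integer $x$ with $U^3\le x\le\log n$.
For $v\in V\cap(2^{x-1},2^x]$, we have $H/w_s(v)\le x^3$.
Indeed, for $s=0$ this follows from $H\le2\log n$.
For $s\ge1$ and large $n$, we have $H\le2^{s+1}\log U\le x$ and $1/w_s(v)\le x^2$.

Since $\{v\}$ is a clique of both colors, both multipliers of $v$ are less than $x^3$.
Their product is at least one, so $x^{-3}<\rho_v<x^3$.
This range is covered by at most $2+6\log x/\log(1+\varepsilon)\le2^{\varepsilon x}$ intervals of ratio $1+\varepsilon$.
Thickness therefore gives a set $V_x\subseteq V\cap(2^{x-1},2^x]$ and positive numbers $\rho(x),\beta(x)$ with
\begin{equation}\label{eq:multipliers}
 |V_x|\ge2^{(1-2\varepsilon)x},\qquad
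 \rho(x)\beta(x)=\frac1{1+\varepsilon},\qquad
 \rho_v\ge\rho(x),\quad\beta_v\ge\beta(x)\quad(v\in V_x).
\end{equation}

If $s=0$, apply \Cref{lem:product} to $V_x$.
We obtain a red clique and a blue clique whose weights have product at least
\[
 \frac{(1-2\varepsilon)^2x^2}{(1+\varepsilon)A^2}\ge(\eta\log n)^2=H^2,
\]
a contradiction.
Henceforth $s\ge1$.

\emph{Choose separated blocks.}
Let $g=\lceil3\log U\rceil$, and let $J$ be the set of multiples of $g$ in $[1,U]$.
For $u\in J$, put $x_u=2^u$.
Then $|J|\le U$ and $U^3\le x_u\le\log n$, and consecutive values of $x_u$ have ratio at least $U^3$.
Monotonicity of $w_{s-1}$ gives
\begin{equation}\label{eq:block-weight}
 w_s(v)\ge\frac{w_{s-1}(u)}{x_u}\qquad(v\in V_{x_u}).
\end{equation}

The set $J$ is thick in $[a_{s-1},U]$.
To see this, note that $g\ge a_{s-1}$ for large $n$.
For an integer $y$ with $(\log\log U)^3\le y\le\log U$, the interval $(2^{y-1},2^y]$ contains at least $\lfloor2^{y-1}/g\rfloor$ members of $J$.
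This is at least $2^{(1-\varepsilon)y}$, because $\log g=O(\log\log U)=o(y)$.

\emph{Exclude large cliques inside a block.}
Fix $u\in J$, write $x=x_u$, and let $k\le\ell$ be the two clique numbers of $V_x$.
Suppose $\ell>Ux$.
If $k\ell\le U^{1/2}x^2$, then $k/\ell\le U^{-3/2}$, and~\Cref{eq:binomial} gives
\[
 \log|V_x|\le U^{1/4}x\,\psi(U^{-3/2})
 =xU^{-1/2}\log(2\e U^{3/2})<x/2.
\]
This contradicts~\Cref{eq:multipliers}, so $k\ell>U^{1/2}x^2$.
By~\Cref{eq:multipliers} and~\Cref{eq:block-weight}, the weights of the two largest cliques then have product at least
\[
 \frac{U^{1/2}w_{s-1}(u)^2}{1+\varepsilon}
 \ge\frac{U^{1/2}}{2(\log U)^{2s-2}}>H^2,
\]
where we used $u\le U$ and $H\le2^{s+1}\log U$.
This is again a contradiction.
Thus every monochromatic clique in $V_{x_u}$ has at most $Ux_u$ vertices.

\emph{Apply induction to the reduced coloring.}
The sets $V_{x_u}$ satisfy the hypotheses of \Cref{prop:reduced}.
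Take the resulting cliques $S_u,T_u$ and the resulting coloring of the pairs of $J$.
Define
\[
 \rho'_u=\frac{\rho(x_u)|S_u|}{\eta x_u},\qquad
 \beta'_u=\frac{\beta(x_u)|T_u|}{\eta x_u}.
\]
By~\Cref{eq:block-product} and~\Cref{eq:multipliers},
\[
 \rho'_u\beta'_u\ge\frac{(1-5\varepsilon)^2}{(1+\varepsilon)(1-6\varepsilon)^2}\ge1.
\]
The induction hypothesis therefore applies to $J$, with $s-1$ and $U$ in place of $s$ and $n$.
Suppose it gives a red clique $I\subseteq J$; the blue case is symmetric.
The union of the sets $S_u$ over $u\in I$ is a red clique in $V$.
By~\Cref{eq:block-weight}, its weight is at least
\[
 \sum_{u\in I}\rho(x_u)|S_u|\frac{w_{s-1}(u)}{x_u}
 =\eta\sum_{u\in I}\rho'_uw_{s-1}(u)
 \ge\eta^{s+1}L_{s-1}(U)=H.
\]
This contradiction completes the induction.
\end{proof}

\section{Unbalanced Product Colorings}\label{sec:upper}
We construct colorings by substitution, keeping separate bounds for the two colors.
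The construction is R\"odl's~\cite{Rodl}, with the narrow blocks used in~\cite{CFS}.

\begin{definition}[Attainable Pair]\label{def:attainable}
A pair $(r,b)$ of positive numbers is \emph{attainable} if, for all sufficiently large $N$, some coloring of $K_N$ has red clique number at most $r\log N$ and blue clique number at most $b\log N$.
\end{definition}

Interchanging the colors shows that $(b,r)$ is attainable whenever $(r,b)$ is.

\begin{lemma}[Pairs from Ramsey Bounds]\label{lem:attainable}
For $0<A<m$, there is an attainable pair $(r,b)$ with $rb=A^{-2}$.
For $0<c<c_-$, the pair $(1/c,1/c)$ is attainable.
\end{lemma}
\begin{proof}
Choose $\lambda\ge1$ and $A'>A$ such that $\log R(k,\lceil\lambda k\rceil)\ge A'k\sqrt\lambda$ for all large $k$.
Given $N$, put $k=\lfloor\log N/(A\sqrt\lambda)\rfloor$.
For large $N$, we have $R(k,\lceil\lambda k\rceil)>N$.
Some coloring of $K_N$ therefore has red clique number at most $k$ and blue clique number at most $\lambda k$.
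Thus $(1/(A\sqrt\lambda),\sqrt\lambda/A)$ is attainable.
The second assertion follows in the same way with $\lambda=1$.
\end{proof}

\begin{proposition}[Product Coloring]\label{prop:upper}
Let $(r_0,b_0),\ldots,(r_s,b_s)$ be attainable pairs, and fix $\varepsilon>0$.
For all sufficiently large $n$, the pairs of integers in $[a_s,n]$ can be colored so that red and blue cliques have $w_s$-weight at most
\[
 (1+\varepsilon)r_0\cdots r_s\,L_s(n)
 \qquad\text{and}\qquad
 (1+\varepsilon)b_0\cdots b_s\,L_s(n),
\]
respectively.
\end{proposition}
\begin{proof}
For $s=0$, this follows from \Cref{def:attainable}.
Suppose $s\ge1$, and choose $\delta>0$ with $2^{2\delta}(1+\delta)<1+\varepsilon$.
For positive integers $i$, put
\[
 V_i=\{v\in[a_s,n]\cap\mathbb Z:(i-1)\delta\le\log\log v<i\delta\},
 \qquad N_i=\bigl\lfloor2^{2^{i\delta}}\bigr\rfloor.
\]
Then $|V_i|\le N_i$.
The ratio $w_{s-1}((i-1)\delta)/w_{s-1}(i)$ tends to one as $i\to\infty$.
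We may therefore choose $i_0\ge a_{s-1}$, independent of $n$, such that for all $i\ge i_0$ the pair $(r_s,b_s)$ is attained on $N_i$ vertices and
\[
 (i-1)\delta\ge a_{s-1},\qquad
 w_{s-1}((i-1)\delta)\le2^\delta w_{s-1}(i).
\]

For $i\ge i_0$, color $V_i$ as a subgraph of this coloring of $K_{N_i}$.
A red clique in $V_i$ has at most $r_s2^{i\delta}$ vertices, each of weight at most $2^{-(i-2)\delta}w_{s-1}(i)$.
Its weight is therefore at most
\begin{equation}\label{eq:inside}
 2^{2\delta}r_sw_{s-1}(i).
\end{equation}

Every nonempty block has index at most $n'=1+\lfloor\delta^{-1}\log\log n\rfloor$.
Apply induction to the first $s$ attainable pairs, with $\delta$ in place of $\varepsilon$, to color the pairs of integers in $[a_{s-1},n']$.
For $i_0\le i<j$, give every edge between $V_i$ and $V_j$ the color of $\{i,j\}$.
The vertices outside these blocks belong to a finite set independent of $n$; color their edges arbitrarily.

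The indices $i\ge i_0$ of the blocks met by a red clique form a red clique in the coloring of indices.
Summing~\Cref{eq:inside} bounds the total weight by
\[
 2^{2\delta}(1+\delta)r_0\cdots r_s\,L_{s-1}(n')+O(1).
\]
Since $L_{s-1}(n')=(1+o(1))L_s(n)$, the red bound follows.
The same calculation gives the blue bound.
\end{proof}

\section{The Leading Constants}\label{sec:constants}
We now combine the two bounds and return to the conjecture.

\begin{proof}[Proof of \Cref{thm:iterated}]
For large $n$, the set of all integers in $[a_s,n]$ is thick.
Apply \Cref{prop:lower} with all multipliers equal to one.
It gives
\[
 f_s(n)\ge\left(\frac{1-6\varepsilon}{A}\right)^{s+1}L_s(n).
\]
Letting $A\downarrow M$ and $\varepsilon\downarrow0$ proves the lower bound.

For the upper bound, fix $0<A<m$ and take an attainable pair $(r,b)$ with $rb=A^{-2}$ from \Cref{lem:attainable}.
If $s$ is odd, use $(s+1)/2$ copies each of $(r,b)$ and $(b,r)$ in \Cref{prop:upper}.
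Both products then equal $A^{-(s+1)}$.
If $s$ is even, use $s/2$ copies of each and one copy of $(1/c,1/c)$, where $0<c<c_-$.
Both products equal $c^{-1}A^{-s}$.
Let $A\uparrow m$ and $c\uparrow c_-$.
The last assertion follows from \Cref{lem:rates}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Taking $s=1$ in \Cref{thm:iterated} gives~\Cref{eq:main}.
By~\Cref{eq:AFM}, we have $M^{-2}>1/3.72>0.268$.
\Cref{lem:algebraic} gives $m^2\ge8/27$.
Finally, \Cref{lem:rates} gives~\Cref{eq:exact} when Ramsey exponents exist.
\end{proof}

\begin{corollary}[The Conjectured Constant]\label{cor:conjecture}
Suppose that $c_0=\lim_k\log R(k,k)/k$ exists.
\begin{enumerate}
\item If $M=c_0$, then~\Cref{eq:conjecture} holds.
\item If~\Cref{eq:conjecture} holds, then $m=c_0$, and consequently $c_0\ge\sqrt{8/27}>0.544$.
\item If Ramsey exponents exist, then~\Cref{eq:conjecture} holds if and only if $M=c_0$.
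\end{enumerate}
\end{corollary}
\begin{proof}
Taking $\lambda=1$ in~\Cref{eq:rates} gives $c_0\le m\le M$.
If $M=c_0$, both sides of~\Cref{eq:main} therefore tend to $c_0^{-2}$.
If~\Cref{eq:conjecture} holds, the upper bound in~\Cref{eq:main} gives $c_0^{-2}\le m^{-2}$, so $m=c_0$; now apply \Cref{lem:algebraic}.
The third assertion follows from the first two and \Cref{lem:rates}.
\end{proof}

The equality $M=c_0$ says that, at the exponential scale, the diagonal maximizes $R(k,\ell)$ among pairs with a given product $k\ell$.
Araujo, Filipe, and Miyazaki~\cite{AFM} discuss a conjecture of this form in connection with the chromatic problem.

\clearpage
\appendix

\section{An Algebraic Coloring}\label{sec:algebraic}
We prove the estimate for $m$ used in \Cref{thm:main}.
The coloring and the resulting Ramsey bound are due to Brada\v{c}~\cite{Bradac}; we include the short verification in the case we need.

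\begin{lemma}[An Off-Diagonal Lower Bound]\label{lem:algebraic}
For integers $p\ge2$ and $\ell\ge2$,
\[
 R(p+1,\ell)>\bigl\lfloor2^{\,p-2-p^2/(2\ell)}\bigr\rfloor.
\]
Consequently $m\ge\sqrt{8/27}$.
\end{lemma}
\begin{proof}
Let $N$ be the integer on the right.
Independently for $1\le i\le N$, choose a uniform nonzero vector $x_i\in\F_2^p$ and then a uniform vector $y_i\in\F_2^p$ with $\langle x_i,y_i\rangle=1$.
For $i<j$, color $ij$ red if $\langle x_i,y_j\rangle=0$, and blue otherwise.

On a red clique, the matrix $(\langle x_i,y_j\rangle)$ is triangular with ones on its diagonal.
Its rank is at most $p$, so there is no red $K_{p+1}$.

Fix $\ell$ indices and relabel them $1,\ldots,\ell$ in increasing order.
Let $d_j$ be the dimension of the span of $x_1,\ldots,x_j$, with $d_0=0$.
There are at most $2^\ell$ possible dimension sequences.
The probability of a given sequence is at most
\[
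 \prod_{j:\,d_j=d_{j-1}}2^{d_j-p},
\]
since a uniform nonzero vector lies in a fixed $d$-dimensional subspace with probability at most $2^{d-p}$.

The indices form a blue clique exactly when $\langle x_i,y_j\rangle=1$ for all $i\le j$.
Given the vectors $x_i$, these equations leave at most $2^{p-d_j}$ of the $2^{p-1}$ choices of $y_j$.
The choices for different $j$ are independent.
Thus a step at which the dimension stays fixed contributes a factor at most $2^{1-p}$, and a step at which it rises to $d$ contributes at most $2^{1-p}2^{p-d}$.
Each dimension $d\in\{1,\ldots,p\}$ is reached at most once.
Summing over the dimension sequences bounds the probability of a blue clique by
\[
 2^\ell\,2^{(1-p)\ell}\prod_{d=1}^p2^{p-d}\le2^{\,2\ell-p\ell+p^2/2}.
\]
The expected number of blue copies of $K_\ell$ is therefore at most $1/\ell!<1$.
Some outcome has none, proving the Ramsey bound.

Take $k=p+1$ and $\ell=\lceil3k/2\rceil$.
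Then $\log R(k,\ell)\ge2k/3-O(1)$, and the term $\lambda=3/2$ in~\Cref{eq:rates} gives
\[
 m\ge\frac{2/3}{\sqrt{3/2}}=\sqrt{8/27}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFM}
I.~Araujo, R.~Filipe, and R.~Miyazaki,
A note on the maximum ratio between chromatic number and clique number,
arXiv:2512.16062, 2025.

\bibitem{Bradac}
D.~Brada\v{c},
Off-diagonal Ramsey numbers,
arXiv:2605.28793, 2026.

\bibitem{CGMS}
M.~Campos, S.~Griffiths, R.~Morris, and J.~Sahasrabudhe,
An exponential improvement for diagonal Ramsey,
arXiv:2303.09521, 2023.

\bibitem{CFW}
G.~Chen, Q.~Fan, and C.~Wang,
A new upper bound for diagonal Ramsey numbers $R(n,n)$,
arXiv:2612.04894, 2026.

\bibitem{CFS}
D.~Conlon, J.~Fox, and B.~Sudakov,
Two extensions of Ramsey's theorem,
\emph{Duke Math. J.} 162 (2013), 2903--2927.

\bibitem{Erdos47}
P.~Erd\H{o}s,
Some remarks on the theory of graphs,
\emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

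\bibitem{Erdos81}
P.~Erd\H{o}s,
On the combinatorial problems which I would most like to see solved,
\emph{Combinatorica} 1 (1981), 25--42.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres,
A combinatorial problem in geometry,
\emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{FGP}
J.~Fox, A.~Grinshpun, and J.~Pach,
The Erd\H{o}s--Hajnal conjecture for rainbow triangles,
\emph{J. Combin. Theory Ser. B} 111 (2015), 75--125.

\bibitem{FS}
J.~Fox and B.~Sudakov,
Dependent random choice,
\emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{GNNW}
P.~Gupta, N.~Ndiaye, S.~Norin, and L.~Wei,
Optimizing the CGMS upper bound on Ramsey numbers,
arXiv:2407.19026, 2024.

\bibitem{KL}
J.~Kim and H.~Liu,
Reading books with weights improves Ramsey upper bounds,
arXiv:2612.22375, 2026.

\bibitem{Rodl}
V.~R\"odl,
On homogeneous sets of positive integers,
\emph{J. Combin. Theory Ser. A} 102 (2003), 229--240.
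\end{thebibliography}
\end{document}
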